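\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, dsfont}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A multiple-entry reinforcement process]{A short proof of the limit theorems for a multiple-entry reinforcement process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Ribeiro and Valesin studied a growing random partition which receives $R$ new elements at each step. They found the growth rate and the fluctuations of each block and of the largest block, and showed that one block eventually leads forever. We give a short, self-contained proof of these results. It consists of a convexity inequality, which yields both the moment bounds and the positivity of the limits, and a telescoping sum, which yields both the central limit theorems and the leadership. We obtain in addition that the limits are pairwise distinct, so that the leader's advantage has the same order as its size. We also correct the normalization in the original central limit theorems, and determine exactly when the original one is valid.
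\end{abstract}

\maketitle

\section{Introduction}

In a random process with \textit{reinforcement}, an alternative becomes more attractive each time it is chosen. P\'olya's urn, the Chinese restaurant process and preferential attachment graphs are familiar examples. For each of them, one would like to know how fast a given alternative grows, how it fluctuates, and whether the competition ever produces a permanent winner.

Alves, Ribeiro and Valesin~\cite{ARV} addressed these questions for a model in which a random number of choices, with a time-dependent law, is made simultaneously at each step. The exact formulas of the classical models are then unavailable, and~\cite{ARV} develops separate arguments for tails, moments, positivity, fluctuations and leadership. The purpose of this paper is to show that two elementary computations can replace all five.

\subsection{Definition of the model}\label{sec:model}
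Fix~$R\in\N$ and independent random variables~$\mathcal X_2,\mathcal X_3,\ldots$ with values in~$\{0,\ldots,R\}$, and write~$g_t(r):=\P(\mathcal X_t=r)$. The state at time~$t$ is a partition of~$Rt$ elements into blocks, numbered in order of creation. The cardinality of block~$i$ is denoted by~$d_t^{(i)}$, and is zero until the block is created. At time~$1$ there is one block, of cardinality~$R$. At time~$t+1$, a group of~$R$ elements arrives:
\begin{itemize}
\item $\mathcal X_{t+1}$ of them pick existing blocks independently, block~$i$ being picked with probability~$d_t^{(i)}/(Rt)$;
\item each of the other~$R-\mathcal X_{t+1}$ forms a new block of cardinality one.
\end{itemize}

\subsection{Main results}
We work under the hypotheses of~\cite{ARV}.

\medskip
\noindent\textbf{Assumptions.} For some probability vector~$g_\infty$ on~$\{0,\ldots,R\}$ with~$g_\infty(0)<1$,
\begin{gather}
\sum_{t\ge2}(1-g_t(R))=\infty,\label{eq:A1}\tag{A.1}\\
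\sum_{t\ge2}\frac1t\sum_{r=0}^R|g_t(r)-g_\infty(r)|<\infty.\label{eq:A2}\tag{A.2}
\end{gather}
We do not need~$g_t$ to converge. Put
$$\beta_t:=\frac{\E[\mathcal X_t]}{R},\qquad \beta:=\frac1R\sum_{r=0}^R r\,g_\infty(r)\in(0,1],\qquad a_t:=\frac{\beta_{t+1}}{t},$$
and define the normalizing sequence
$$\phi_t:=t^\beta\prod_{s\ge t}\frac{(1+1/s)^\beta}{1+a_s},\qquad t\ge1.$$
The factor of index~$s$ has logarithm~$(\beta-\beta_{s+1})/s+O(s^{-2})$, which is absolutely summable by~\eqref{eq:A2}. Hence the product converges, and
\begin{equation}\label{eq:phi}
\phi_{t+1}=(1+a_t)\phi_t,\qquad \log\frac{\phi_t}{t^\beta}=\sum_{s\ge t}\frac{\beta-\beta_{s+1}}{s}+O\Big(\frac1t\Big)\xrightarrow{t\to\infty}0.
\end{equation}
Up to a constant factor, chosen so that~$\phi_t\sim t^\beta$, this is the sequence used in~\cite{ARV}. The four theorems below are numbered as their counterparts there.

\begin{theorem}[Convergence]\label{thm:convergence}
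For every~$i\in\N$ there is a random variable~$\xi^{(i)}$ with values in~$(0,\infty)$ such that~$d_t^{(i)}/t^\beta\to\xi^{(i)}$ almost surely and in every~$L_p$,~$1\le p<\infty$.
\end{theorem}

To describe the fluctuations, let~$W$ be a standard Gaussian independent of the process, and set
$$\kappa:=\lim_{t\to\infty}\frac{\phi_t}{Rt}=\begin{cases}0&\text{if }\beta<1,\\ 1/R&\text{if }\beta=1,\end{cases}\qquad\qquad v(x):=x(1-\kappa x).$$

\begin{theorem}[Central limit theorem]\label{thm:clt}
For every~$i\in\N$,
$$t^{\beta/2}\bigg(\frac{d_t^{(i)}}{\phi_t}-\xi^{(i)}\bigg)\xrightarrow[\mathrm{(d)}]{t\to\infty}W\sqrt{v(\xi^{(i)})}.$$
This convergence remains true with~$t^\beta$ in place of~$\phi_t$ if and only if
\begin{equation}\label{eq:rate}
t^{\beta/2}\sum_{s\ge t}\frac{\beta-\beta_{s+1}}{s}\xrightarrow{t\to\infty}0.
\end{equation}
\end{theorem}

The next statement is stronger than the one in~\cite{ARV}, where the lead is shown to diverge but no rate is given.

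\begin{theorem}[Persistent leadership]\label{thm:leader}
Almost surely, the sequence~$(\xi^{(i)})_{i\in\N}$ attains its maximum at a unique index~$I$, and
$$\frac{d_t^{(I)}-\max_{i\ne I}d_t^{(i)}}{t^\beta}\xrightarrow{t\to\infty}\xi^{(I)}-\max_{i\ne I}\xi^{(i)}>0.$$
In particular,~$d_t^{(I)}-\max_{i\ne I}d_t^{(i)}\to\infty$.
\end{theorem}

\begin{theorem}[Convergence and central limit theorem for the maximum]\label{thm:max}
We have~$\max_i d_t^{(i)}/t^\beta\to\xi^{(I)}=\sup_i\xi^{(i)}\in(0,\infty)$ almost surely and in every~$L_p$,~$1\le p<\infty$. Furthermore,
$$t^{\beta/2}\bigg(\frac{\max_i d_t^{(i)}}{\phi_t}-\xi^{(I)}\bigg)\xrightarrow[\mathrm{(d)}]{t\to\infty}W\sqrt{v(\xi^{(I)})},$$
and here too~$\phi_t$ can be replaced by~$t^\beta$ if and only if~\eqref{eq:rate} holds.
\end{theorem}

\subsection{Discussion of the results and related work}\label{sec:discussion}
Our comments on~\cite{ARV} refer to its arXiv version.

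\subsubsection*{\textbf{The normalization}} In~\cite{ARV}, both central limit theorems are stated with~$t^\beta$ in place of~$\phi_t$, under~\eqref{eq:A1} and~\eqref{eq:A2} alone. In that generality they are false. For instance,~$R=1$ and~$g_t(0)=t^{-1/4}$ satisfy both assumptions with~$\beta=1$, but the expression in~\eqref{eq:rate} is asymptotic to~$4t^{1/4}$. Identity~\eqref{eq:bias} below then shows that~$t^{1/2}(d_t^{(i)}/t-\xi^{(i)})\to\infty$ in probability. The argument in~\cite{ARV} is carried out for~$d_t^{(i)}/\phi_t$, and the problem lies in its final passage to~$d_t^{(i)}/t^\beta$. Theorems~\ref{thm:clt} and~\ref{thm:max} give the corrected statements with no extra hypothesis, and the original statements in every case in which they are true, for example when~$g_t$ is constant.

\subsubsection*{\textbf{Comparison with the original proof}} The proof in~\cite{ARV} is the only one we know for this model. It obtains tail bounds from Freedman's inequality, moments from a binomial expansion with corrected normalizations, and positivity from an induction on Laplace transforms. Lemma~\ref{lem:super} takes the place of these three steps.

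For the fluctuations,~\cite{ARV} applies a martingale central limit theorem from~\cite{HH}. This requires the limit of a sum of squared increments, which is found through asymptotic densities of random sets of times, separately for~$\beta<1$ and~$\beta=1$. For leadership, it observes two blocks at their jump times, and uses a growth lemma and a Lyapunov function from~\cite{MV}. Proposition~\ref{prop:key}, which we prove directly from Taylor's formula, takes the place of both arguments. The only outside results we need are the textbook ones listed in the Appendix.

\subsubsection*{\textbf{Preferential attachment}} Rising factorial martingales, and the idea of controlling a maximum by a sum of high powers, are due to M\'ori~\cite{Mori}; both are also used in~\cite{ARV}. For trees, such martingales of negative order are known to exclude a zero limit, see~\cite[Chapter~8]{vdH}. What we add is that factorials with step~$R$, rather than step~$1$, absorb the simultaneous choices with no error term. The convexity bound behind this is classical, and is applied to urns in~\cite[Lemma~4.1]{AMS}. Persistent leadership in other attachment models is studied in~\cite{DM,Gal,BB}.

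\subsubsection*{\textbf{Urn models}} Our treatment of ties comes from the literature on randomly reinforced urns. Crimaldi~\cite{Cri} proved a central limit theorem conditional on the past. Aletti, May and Secchi~\cite{AMS} extended it, and observed that such a theorem forces the limit to have no atoms. Zhang~\cite[Section~2]{Zhang} gave a short proof of this implication by characteristic functions. The proof of Proposition~\ref{prop:ties} is Zhang's argument, applied to the difference of two blocks. It needs only convergence in~$L_1$ of the conditional characteristic function, and this is within reach of Lindeberg's classical telescoping method. For central limit theorems in two-color urns with a fixed number of simultaneous draws, see Kuba and Sulzbach~\cite{KS}.

\subsection{Organization of the paper}
Section~\ref{sec:conv} contains the convexity inequality and the proof of Theorem~\ref{thm:convergence}. Section~\ref{sec:clt} contains the telescoping sum and the proof of Theorem~\ref{thm:clt}. Theorems~\ref{thm:leader} and~\ref{thm:max} follow in Sections~\ref{sec:leader} and~\ref{sec:max}, with no further estimates.

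\subsection{Notation and conventions}
Let~$\F_t$ be the~$\sigma$-field generated by the process up to time~$t$, and~$\F_\infty$ the one generated by the whole process. We use the abbreviations
$$\Delta x_t:=x_{t+1}-x_t,\qquad X_t^{(i)}:=d_t^{(i)}/\phi_t,\qquad \tau^{(i)}:=\inf\{t: d_t^{(i)}>0\}.$$
By~\eqref{eq:A1} and the Borel--Cantelli lemma, every~$\tau^{(i)}$ is almost surely finite. There are at most~$Rt$ blocks at time~$t$, so~$\tau^{(i)}\ge i/R$. The imaginary unit is~$\ii$. Constants~$C$ may change from line to line, and never depend on time.

\section{Moments and convergence}\label{sec:conv}

\subsection{A family of supermartingales}
On~$\{\tau^{(i)}\le t\}$, the definition of the model gives
\begin{equation}\label{eq:drift}
0\le\Delta d_t^{(i)}\le R,\qquad \E[\Delta d_t^{(i)}\mid\F_t]=\E[\mathcal X_{t+1}]\cdot\frac{d_t^{(i)}}{Rt}=a_t\,d_t^{(i)}.
\end{equation}
By~\eqref{eq:phi}, the process~$X^{(i)}$ is thus a martingale from time~$\tau^{(i)}$ on. It vanishes before that time, so~$(X^{(i)}_t)_{t\ge1}$ is a non-negative submartingale.

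\begin{definition}
For~$m\in\N$ and~$x>0$, let~$f_m(x):=x(x+R)\cdots(x+(m-1)R)$. For~$x>R$, let~$f_{-1}(x):=1/(x-R)$.
\end{definition}

\begin{lemma}\label{lem:super}
Let~$m\in\N\cup\{-1\}$ and~$i,n\in\N$. On the event that~$d_n^{(i)}$ lies in the domain of~$f_m$, the process~$\big(f_m(d_t^{(i)})/\phi_t^m\big)_{t\ge n}$ is a positive supermartingale.
\end{lemma}
\begin{proof}
The function~$f_m$ is convex and satisfies~$f_m(x+R)=(1+mR/x)f_m(x)$. Bounding it by its chord over~$[x,x+R]$, we get
$$f_m(x+y)\le\Big(1+\frac{my}{x}\Big)f_m(x),\qquad 0\le y\le R.$$
Together with~\eqref{eq:drift} and Bernoulli's inequality, this gives
$$\E[f_m(d_{t+1}^{(i)})\mid\F_t]\le(1+ma_t)\,f_m(d_t^{(i)})\le(1+a_t)^m f_m(d_t^{(i)}).$$
Now divide by~$\phi_{t+1}^m=(1+a_t)^m\phi_t^m$.
\end{proof}

\subsection{Uniform convergence and positivity of the limit}
Large values of~$m$ control all the blocks at once.

\begin{proposition}\label{prop:uniform}
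The limits~$\xi^{(i)}:=\lim_t X_t^{(i)}$ exist almost surely. Almost surely~$\xi^{(i)}\to0$ as~$i\to\infty$. For every~$p\in[1,\infty)$, we have~$\sup_i\xi^{(i)}\in L_p$ and
\begin{equation}\label{eq:uniform}
\sup_i|X_t^{(i)}-\xi^{(i)}|\xrightarrow{t\to\infty}0\quad\text{almost surely and in }L_p.
\end{equation}
\end{proposition}
\begin{proof}
Fix an integer~$m>\max\{p,1/\beta\}$. We have~$x^m\le f_m(x)$, and a block is created with at most~$R$ elements. Applying Lemma~\ref{lem:super} on each event~$\{\tau^{(i)}=n\}$ and using~$\phi_n\sim n^\beta$, we obtain
$$\E[(X_t^{(i)})^m]\le\sum_{i/R\le n\le t}\P(\tau^{(i)}=n)\cdot\frac{f_m(R)}{\phi_n^m}\le C\,i^{-\beta m},$$
with~$C$ independent of~$i$ and~$t$. So the submartingale~$X^{(i)}$ converges almost surely, and by Doob's inequality,
$$\E\Big[\sum_i\sup_t\,(X_t^{(i)})^m\Big]\le C\sum_i i^{-\beta m}<\infty.$$
Both~$\xi^{(i)}$ and~$|X_t^{(i)}-\xi^{(i)}|$ are at most~$\sup_s X_s^{(i)}$. Hence~$\sum_i(\xi^{(i)})^m$ is integrable, and by dominated convergence~$\sum_i|X_t^{(i)}-\xi^{(i)}|^m\to0$ almost surely and in~$L_1$. All the claims follow.
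\end{proof}

The value~$m=-1$ gives positivity.

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Since~$\phi_t\sim t^\beta$, it only remains to show that~$\xi^{(i)}>0$. By~\eqref{eq:drift}, we have~$\P(\Delta d_t^{(i)}>0\mid\F_t)\ge a_t/R$ on~$\{\tau^{(i)}\le t\}$, and~$\sum_t a_t=\infty$ because~$\phi_t\to\infty$. The probability that block~$i$ exists at time~$n$ and never grows afterwards is therefore at most~$\prod_{t\ge n}(1-a_t/R)=0$. So, almost surely,~$d_n^{(i)}>R$ for some~$n$. On~$\{d_n^{(i)}>R\}$, the positive supermartingale~$\big(\phi_t/(d_t^{(i)}-R)\big)_{t\ge n}$ has an almost surely finite limit. It dominates~$1/X_t^{(i)}$, so~$\xi^{(i)}>0$.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

\subsection{A conditional central limit theorem}
Fix~$k\in\N$ and~$u_1,\ldots,u_k\in\R$, and let
$$M_t:=\sum_{j\le k}u_jX_t^{(j)},\qquad Q_t:=\sum_{j\le k}u_j^2X_t^{(j)}.$$
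By Proposition~\ref{prop:uniform}, these converge almost surely and in every~$L_p$ to limits~$M_\infty$ and~$Q_\infty$. Set
$$U_t:=\sqrt{\phi_t}\,(M_\infty-M_t),\qquad \sigma^2:=Q_\infty-\kappa M_\infty^2.$$

\begin{proposition}\label{prop:key}
For every bounded, complex-valued,~$\F_\infty$-measurable random variable~$Y$,
$$\E[Ye^{\ii U_t}\mid\F_t]\xrightarrow{t\to\infty}Ye^{-\sigma^2/2}\quad\text{in }L_1.$$
\end{proposition}

The proof is given in Section~\ref{ss:key}. We first deduce Theorem~\ref{thm:clt}, which is the case of a constant index in the following statement.

\begin{corollary}\label{cor:index}
Both assertions of Theorem~\ref{thm:clt} hold with~$i$ replaced by any~$\F_\infty$-measurable random index~$J\in\N$.
\end{corollary}
\begin{proof}
Let~$T_t:=\sqrt{\phi_t}\,(X_t^{(J)}-\xi^{(J)})$ and~$\theta,\eta\in\R$. Apply Proposition~\ref{prop:key} to~$M_t=-\theta X_t^{(j)}$, for which~$\sigma^2=\theta^2v(\xi^{(j)})$, and to~$Y=\mathds 1\{J=j\}\,e^{\ii\eta\xi^{(j)}}$. Take expectations and sum over~$j$, noting that the term of index~$j$ is bounded by~$\P(J=j)$. This gives
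$$\E\big[e^{\ii\theta T_t+\ii\eta\xi^{(J)}}\big]\xrightarrow{t\to\infty}\E\big[e^{-\theta^2v(\xi^{(J)})/2+\ii\eta\xi^{(J)}}\big].$$
Thus~$(T_t,\xi^{(J)})$ converges in distribution to~$(T,\xi^{(J)})$, where~$T:=W\sqrt{v(\xi^{(J)})}$. As~$\phi_t\sim t^\beta$, the first assertion follows.

For the second, write
\begin{equation}\label{eq:bias}
t^{\beta/2}\bigg(\frac{d_t^{(J)}}{t^\beta}-\xi^{(J)}\bigg)=\sqrt{\frac{\phi_t}{t^\beta}}\;T_t+\delta_t\,\xi^{(J)},\qquad \delta_t:=t^{\beta/2}\Big(\frac{\phi_t}{t^\beta}-1\Big).
\end{equation}
By~\eqref{eq:phi}, condition~\eqref{eq:rate} is equivalent to~$\delta_t\to0$, and in that case~\eqref{eq:bias} converges in distribution to~$T$. Otherwise,~$\delta_t\to\delta\in[-\infty,\infty]\setminus\{0\}$ along a subsequence. If~$\delta$ is infinite, then~\eqref{eq:bias} is not tight, since~$\xi^{(J)}>0$. If~$\delta$ is finite, the limit along the subsequence is~$T+\delta\xi^{(J)}$, whose mean is~$\delta\,\E[\xi^{(J)}]\ne0=\E[T]$.
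\end{proof}

\subsection{A telescoping sum: Proof of Proposition~\ref{prop:key}}\label{ss:key}
Here constants may depend on~$u_1,\ldots,u_k$. Define
$$\kappa_s:=\frac{\phi_s}{Rs},\qquad w_s:=\frac1{\phi_s}-\frac1{\phi_{s+1}},\qquad S_s:=\frac{Q_s-\kappa_sM_s^2}{1+a_s}.$$
Since~$\sum_{j\le k}\kappa_sX_s^{(j)}\le1$, the Cauchy--Schwarz inequality gives~$S_s\ge0$. Also,~$S_s\to\sigma^2$ in~$L_2$.

\begin{lemma}\label{lem:variance}
On~$\{\tau^{(k)}\le s\}$ we have~$\E[\Delta M_s\mid\F_s]=0$,~$|\Delta M_s|\le C/\phi_s$ and
$$V_s:=\E[(\Delta M_s)^2\mid\F_s]=w_sS_s+\rho_sM_s^2,$$
where the~$\rho_s\ge0$ are deterministic and~$\phi_t\sum_{s\ge t}\rho_s\to0$ as~$t\to\infty$.
\end{lemma}
\begin{proof}
Let~$D_s:=\sum_{j\le k}u_j\Delta d_s^{(j)}$, so that~$|D_s|\le C$. By~\eqref{eq:phi} and~\eqref{eq:drift},
$$\Delta M_s=\frac{D_s-\E[D_s\mid\F_s]}{\phi_{s+1}},$$
which proves the first two claims. Given~$\F_s$ and~$\mathcal X_{s+1}$, the variable~$D_s$ is a sum of~$\mathcal X_{s+1}$ independent terms, each with mean~$\kappa_sM_s$ and second moment~$\kappa_sQ_s$. Therefore
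$$\phi_{s+1}^2V_s=\E[\mathcal X_{s+1}]\,\kappa_s(Q_s-\kappa_sM_s^2)+\Var(\mathcal X_{s+1})\,\kappa_s^2M_s^2.$$
As~$\E[\mathcal X_{s+1}]\,\kappa_s=\Delta\phi_s$, this is the stated formula with~$\rho_s:=\Var(\mathcal X_{s+1})\,\kappa_s^2/\phi_{s+1}^2$. Finally,~$\Var(\mathcal X_{s+1})\le\E[(R-\mathcal X_{s+1})^2]\le R^2(1-\beta_{s+1})$, so
$$\phi_t\sum_{s\ge t}\rho_s\le\phi_t\sum_{s\ge t}\frac{1-\beta_{s+1}}{s^2}\le C\,t^{\beta-1}\bigg(1-\beta+\sum_{s\ge t}\frac{|\beta-\beta_{s+1}|}{s}\bigg).$$
This tends to zero for every~$\beta\in(0,1]$, by~\eqref{eq:A2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since~$\E[Y\mid\F_t]\to Y$ boundedly and in~$L_1$, we may replace~$Y$ on the left-hand side by~$\E[Y\mid\F_t]$, which factors out. So it is enough to treat~$Y=1$.

Fix~$t$ and work on the event~$\{\tau^{(k)}\le t\}\in\F_t$. The weights~$p_s:=\phi_tw_s\ge0$, for~$s\ge t$, sum to one, and~$p_s\le\phi_sw_s\le a_s\le1/t$. The sequence
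$$G_s:=\exp\Big\{\ii\sqrt{\phi_t}\,(M_s-M_t)-\frac{\phi_t}{2\phi_s}\,S_t\Big\},\qquad s\ge t,$$
is bounded by one in modulus, starts at~$e^{-S_t/2}$ and converges to~$e^{\ii U_t}$. Its increments are
$$\Delta G_s=H_s\cdot\big(e^{\ii\sqrt{\phi_t}\,\Delta M_s}-e^{-p_sS_t/2}\big),$$
where~$H_s:=G_s\,e^{p_sS_t/2}$ is~$\F_s$-measurable and~$|H_s|=|G_{s+1}|\le1$. We have~$|e^{\ii x}-1-\ii x+x^2/2|\le|x|^3$ for~$x\in\R$, and~$|e^{-y}-1+y|\le y^2$ for~$y\ge0$. Combining these bounds with Lemma~\ref{lem:variance},
\begin{align*}
\big|\E[\Delta G_s\mid\F_s]\big|&\le|\phi_tV_s-p_sS_t|+\frac{C}{\sqrt{\phi_t}}\cdot\phi_tV_s+p_s^2S_t^2\\
&\le p_s\bigg(|S_s-S_t|+\frac{CS_s}{\sqrt{\phi_t}}+\frac{S_t^2}{t}\bigg)+C\phi_t\rho_sM_s^2.
\end{align*}
Sum over~$s\ge t$ and take expectations. The sequences~$(S_s)$ and~$(M_s)$ are bounded in~$L_2$, so
$$\E\Big|\E[e^{\ii U_t}\mid\F_t]-e^{-S_t/2}\Big|\le2\,\P(\tau^{(k)}>t)+\sup_{s\ge t}\E|S_s-S_t|+C\bigg(\frac1{\sqrt{\phi_t}}+\frac1t+\phi_t\sum_{s\ge t}\rho_s\bigg).$$
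Every term on the right tends to zero, and~$e^{-S_t/2}\to e^{-\sigma^2/2}$ in~$L_1$.
\end{proof}

\section{Persistent leadership}\label{sec:leader}
On an event where~$M_\infty$ takes a prescribed value, the fluctuation~$U_t$ is already determined at time~$t$. This is incompatible with its being conditionally Gaussian with positive variance, and so ties cannot occur.

\begin{proposition}\label{prop:ties}
If~$i\ne j$, then~$\P(\xi^{(i)}=\xi^{(j)})=0$.
\end{proposition}
\begin{proof}
Take~$M_t=X_t^{(i)}-X_t^{(j)}$ and~$A=\{M_\infty=0\}$. On~$A$ we have~$U_t=-\sqrt{\phi_t}\,M_t$, so
$$\big|\E[\mathds 1_A\,e^{\ii U_t}\mid\F_t]\big|=\big|e^{-\ii\sqrt{\phi_t}M_t}\,\P(A\mid\F_t)\big|=\P(A\mid\F_t).$$
Taking expectations and using Proposition~\ref{prop:key}, we get~$\P(A)=\E[\mathds 1_A\,e^{-\sigma^2/2}]$. But~$\sigma^2=\xi^{(i)}+\xi^{(j)}>0$ almost surely on~$A$. Hence~$\P(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leader}]
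Almost surely, the numbers~$\xi^{(i)}$ are positive (Theorem~\ref{thm:convergence}), tend to zero (Proposition~\ref{prop:uniform}) and are pairwise distinct (Proposition~\ref{prop:ties}). Such a sequence has a largest term~$\xi^{(I)}$ and a strictly smaller second largest term. By~\eqref{eq:uniform},
$$X_t^{(I)}-\max_{i\ne I}X_t^{(i)}\xrightarrow{t\to\infty}\xi^{(I)}-\max_{i\ne I}\xi^{(i)}>0,$$
and we conclude using~$\phi_t\sim t^\beta$.
\end{proof}

\begin{remark}
The same argument shows that~$\xi^{(i)}$ has no atoms, a point left unresolved in~\cite[Section~4]{ARV}. Indeed, take~$M_t=X_t^{(i)}$ and~$A=\{\xi^{(i)}=c\}$, on which~$U_t=\sqrt{\phi_t}\,(c-M_t)$. Here~$\sigma^2=v(\xi^{(i)})>0$, because~$\kappa\sum_j\xi^{(j)}\le1$ and all the~$\xi^{(j)}$ are positive.
\end{remark}

\section{Convergence and central limit theorem for the maximum}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
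We have~$|\max_iX_t^{(i)}-\xi^{(I)}|\le\sup_i|X_t^{(i)}-\xi^{(i)}|$, so the convergence almost surely and in~$L_p$ follows from Proposition~\ref{prop:uniform} and~$\phi_t\sim t^\beta$. By Theorem~\ref{thm:leader}, almost surely~$\max_id_t^{(i)}=d_t^{(I)}$ for all large~$t$. The two assertions about fluctuations are therefore the case~$J=I$ of Corollary~\ref{cor:index}.
\end{proof}

\appendix
\section{Appendix}
Besides dominated convergence and the Borel--Cantelli lemma, the proofs use the following standard facts, all of which can be found in~\cite{Wil}.
\begin{enumerate}
\item \textit{Martingale convergence.} A submartingale bounded in~$L_1$, or a non-negative supermartingale, converges almost surely to a finite limit. If~$Y$ is integrable and~$\F_\infty$-measurable, then~$\E[Y\mid\F_t]\to Y$ almost surely and in~$L_1$.
\item \textit{Doob's inequality.} If~$(Z_t)$ is a non-negative submartingale and~$m>1$, then
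$$\E\Big[\sup_tZ_t^m\Big]\le\Big(\frac{m}{m-1}\Big)^m\sup_t\E[Z_t^m].$$
\item \textit{L\'evy's continuity theorem.} Random variables converge in distribution to~$Z$ if their characteristic functions converge pointwise to that of~$Z$. We use its standard extension to random vectors in~$\R^2$.
\end{enumerate}

\end{document}
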